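\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\uu}{\underline u}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Perron's solutions by linear theory]{An elementary existence proof for Perron's solutions of two-phase problems with distributed sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of De Silva, Ferrari and Salsa that Perron's method solves the inhomogeneous two-phase free boundary problem. Only linear elliptic theory is used. The Alt--Caffarelli--Friedman formula, the obstacle problem and the Lipschitz estimate are not needed.
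\end{abstract}

\maketitle

\section{Introduction}

In a bounded Lipschitz domain $\Omega\subset\R^n$, consider the operator $\LL=\dv(A(x)\nabla\,\cdot)$, where $A$ is symmetric, uniformly elliptic and of class $C^{0,\gamma}$, $0<\gamma<1$. Given $f_1,f_2\in L^\infty(\Omega)$, we study the problem
\begin{equation}\label{fbp}
\begin{cases}
\LL u=f_1 & \text{in }\Omega^+(u)=\{u>0\},\\
\LL u=f_2\chi_{\{u<0\}} & \text{in }\Omega^-(u)=\{u\le0\}^\circ,\\
u_\nu^+=G(u_\nu^-,x,\nu) & \text{on }F(u)=\p\{u>0\}\cap\Omega.
\end{cases}
\end{equation}
We assume that $G(\beta,x,\nu)$ is continuous, positive, and non-decreasing in $\beta\ge0$. This includes the setting of \cite{DFS}, where $G$ is Lipschitz, strictly increasing in $\beta$, and $\inf G(0,\cdot,\cdot)>0$.

We recall the definitions of \cite{DFS}. A point $x_0\in F(v)$ is \emph{regular from the right} (resp.\ \emph{left}) if some ball $B$ in $\Omega^+(v)$ (resp.\ $\Omega^-(v)$) has $\overline B\cap F(v)=\{x_0\}$. In that case $\nu$ is the unit normal to $\p B$ at $x_0$ directed toward $\Omega^+(v)$. We write
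\[
t=\langle x-x_0,\nu\rangle,\qquad U_{\alpha,\beta}(t)=\alpha t^+-\beta t^-,
\]
and the slopes $\alpha,\beta$ are always finite and non-negative.

\begin{defn}\label{weak}
A function $u\in C(\Omega)$ is a \emph{weak solution} of \eqref{fbp} if it solves the two equations weakly and the following hold, with equality in the developments along non-tangential domains.
\begin{itemize}
\item[(i)] At a point $x_0$ regular from the right, with ball $B$, there are slopes with $\alpha\le G(\beta,x_0,\nu)$ and
\[
u^+\ge\alpha t^++o(|x-x_0|)\ \text{ in }B,\qquad u^-\le\beta t^-+o(|x-x_0|)\ \text{ in }B^c.
\]
\item[(ii)] At a point $x_0$ regular from the left, with ball $B$, there are slopes with $\alpha\ge G(\beta,x_0,\nu)$ and
\[
u^-\ge\beta t^-+o(|x-x_0|)\ \text{ in }B,\qquad u^+\le\alpha t^++o(|x-x_0|)\ \text{ in }B^c.
\]
\end{itemize}
\end{defn}

\begin{defn}\label{class}
The class $\mathcal F$ consists of the functions $w\in C(\overline\Omega)$ such that:
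\begin{itemize}
\item[(a)] $\LL w\le f_1$ in $\Omega^+(w)$ and $\LL w\le f_2\chi_{\{w<0\}}$ in $\Omega^-(w)$, weakly;
\item[(b)] if $x_0\in F(w)$ is regular from the left then, for some touching ball, $w\le U_{\alpha,\beta}(t)+o(|x-x_0|)$ with $\alpha<G(\beta,x_0,\nu)$;
\item[(c)] at every other $x_0\in F(w)$, $w=o(|x-x_0|)$.
\end{itemize}
\end{defn}

A \emph{minorant} is a function $\uu\in C(\overline\Omega)$, locally Lipschitz in $\Omega$, with two properties. It satisfies the reverse inequalities in (a). Every $x_0\in F(\uu)$ is regular from the right, and $\uu\ge U_{\alpha,\beta}(t)+o(|x-x_0|)$ with $\alpha>G(\beta,x_0,\nu)$.

Our aim is to prove the main result of \cite{DFS}.

\begin{thm}\label{main}
Let $\phi\in C(\p\Omega)$ and let $\uu$ be a minorant equal to $\phi$ on $\p\Omega$. Set
\[
\cS=\{w\in\mathcal F: w\ge\uu\},\qquad \cS_\phi=\{w\in\cS: w=\phi\text{ on }\p\Omega\},\qquad u=\inf_{w\in\cS}w.
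\]
Then $u$ is a weak solution of \eqref{fbp}. If $\cS_\phi\ne\emptyset$, then $u$ is also the infimum of $\cS_\phi$, it is continuous in $\overline\Omega$, and $u=\phi$ on $\p\Omega$.
\end{thm}

The non-emptiness hypothesis of \cite[Theorem 1.3]{DFS} does not display the condition $w=\phi$, but the proof uses it (see Lemma 3.4(iii) there). It has to be read as $\cS_\phi\neq\emptyset$: the set $\cS$ is never empty, and with no further hypothesis the boundary data can be lost (Remark \ref{examples}). When $G\ge c\beta$ for some $c>0$, no hypothesis is needed (Proposition \ref{bdry}).

For $f_1=f_2=0$ the theorem is due to Caffarelli \cite{C}. His proof, the one in \cite{DFS}, and their fully nonlinear versions \cite{Wa,STV} rest on the monotonicity formula of \cite{ACF} and its variants. In \cite{DFS} the supersolutions are first improved by solving obstacle problems. One almost monotonicity formula from \cite{MP} then gives a Lipschitz bound, and a second one carries the free boundary condition to the limit.

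The work closest to ours is by Beck, De Silva and Savin \cite{BDS}. Building on \cite{DS}, they avoid the monotonicity formula for homogeneous fully nonlinear equations with $G=G(\beta)\to\infty$. Their solutions satisfy the free boundary condition in the sense of $C^2$ test functions, and there is no minorant. Theorem \ref{main} requires in addition exact linear developments, with finite slopes, in both phases.

Our proof has three steps. First, $u^+$ and $u^-$ satisfy a sub-mean value inequality. Applied directly to $u$, the dyadic alternative of \cite{DS,BDS} then gives a scale invariant modulus of continuity. Second, $u$ grows at most linearly at a regular point. Thanks to the touching ball, a barrier and the Dirichlet principle suffice for this. These two facts make the blow-ups compact, which yields the developments. Third, both inequalities between the slopes follow by perturbing a plane with one quadratic polynomial. We do not reprove the Lipschitz estimate or the Hausdorff measure estimates of \cite{DFS}, which are not part of this theorem.

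Lemmas \ref{decay} and \ref{positive} are adapted from \cite[Section 3]{BDS}. Lemmas \ref{develop} and \ref{nondeg}, and the competitor in Section \ref{sub}, are variants of arguments of Caffarelli (see \cite{C,CS,DFS}). All of them are proved below.

Section \ref{prelim} contains the linear tools. Section \ref{compar} collects the direct consequences of minimality. In Section \ref{cont} we obtain the continuity of $u$ and the equations, and in Section \ref{lin} the developments. Sections \ref{super} and \ref{sub} verify the free boundary condition and complete the proof. Section \ref{boundary} is a complement on the boundary data.

Up to Section \ref{sub} all arguments are local. Balls have radius at most $1$ and lie in a fixed compact subset of $\Omega$. Positive constants $c,C$ may depend on this set and on the data, including $G$ and $\uu$.

\section{Preliminaries}\label{prelim}

{\bf Notation.} We set $M=1+\|f_1\|_\infty+\|f_2\|_\infty$ and, for rescalings at the origin,
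\[
v_r(x)=\frac{v(rx)}r,\qquad \LL_r=\dv(A(rx)\nabla\,\cdot),\qquad \LL_0=\dv(A(0)\nabla\,\cdot).
\]

We use the standard theory of \cite[Chapter 8]{GT}: solvability of the Dirichlet problem, maximum principles, the Caccioppoli and Harnack inequalities, and interior and boundary $C^{1,\gamma}$ estimates. We also use Hopf's lemma for H\"older coefficients \cite{S}: a positive solution of $\LL z=0$ in a ball, $C^1$ up to the boundary and vanishing at a boundary point, has positive inner normal derivative there. We record three familiar consequences.

\smallskip
(L1) If $z$ is continuous and $\LL z\ge g\in L^\infty$ in $\{z>0\}$, then $z^+\in H^1_{loc}$ and $\LL z^+\ge g\chi_{\{z>0\}}$. To see this, test with $\varphi\min\{(z-\eps)^+/\delta,1\}$, let $\delta\to0$, and then let $\eps\to0$ using Caccioppoli's inequality.

\smallskip
(L2) In a ball $B_r$, let $P[g]$ be the $\LL$-harmonic extension of a bounded Borel function $g$ on $\p B_r$, defined by harmonic measure. Let $\LL\xi=-1$ in $B_r$ and $\xi=0$ on $\p B_r$. Then $0\le M\xi\le C_0r^2$ and $|\nabla\xi|\le Cr$. Hence, for $z\in C(\overline B_r)$,
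\begin{equation}\label{submean}
\LL z\ge-M\quad\Longrightarrow\quad z\le P[z]+C_0r^2.
\end{equation}
If also $z\ge0$, Green's formula with $\xi$ gives $\int_{B_r}P[z]\le Cr\int_{\p B_r}z$. By Harnack's inequality,
\begin{equation}\label{spherical}
\sup_{B_{r/2}}z\le Cr^{1-n}\int_{\p B_r}z+C_0r^2.
\end{equation}

\smallskip
(L3) Let $D$ be an annulus with radii $r$ and $2r$, and let $\Sigma$ be one of its boundary spheres. Let $\eta$ be $\LL$-harmonic in $D$, equal to $0$ on $\Sigma$ and to $1$ on the other sphere. Let $\LL\xi=-1$ in $D$ and $\xi=0$ on $\p D$. Then $\eta,\xi\in C^1(\overline D)$ and
\begin{equation}\label{annulus}
c\dist(x,\Sigma)\le r\eta(x)\le C\dist(x,\Sigma),\qquad 0\le\xi(x)\le Cr\dist(x,\Sigma).
\end{equation}
The first inequality is Hopf's lemma. Its constant is uniform because the rescaled coefficients form a precompact family in $C^{0,\gamma/2}$.

\begin{lem}\label{barrier}
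Let $z\ge0$ be continuous and let $K\ge0$.
\begin{itemize}
\item[(i)] If $\LL z\le K$ in $B_r$, then $z\ge(cr^{-1}\inf_{B_{r/2}}z-CKr)(r-|x|)$ in $B_r\setminus B_{r/2}$.
\item[(ii)] If $\LL z\ge-K$ in $B_{2r}$ and $z=0$ in $B_r$, then $z\le C(r^{-1}\sup_{B_{2r}}z+Kr)(|x|-r)$ in $B_{2r}\setminus B_r$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\Sigma=\p B_r$. Compare $z$ with $(\inf_{B_{r/2}}z)\eta-K\xi$ in (i), and with $(\sup_{B_{2r}}z)\eta+K\xi$ in (ii).
\end{proof}

\begin{lem}\label{develop}
Let $D,\Sigma$ be as in {\rm(L3)}, with $0\in\Sigma$, and let $e$ be the inner unit normal to $D$ at $0$. Let $z$ be continuous near $\overline D$, with $\LL z\le M$ in $D$ and $z\ge0$ on $\Sigma$. Suppose that $z=O(|x|)$ and that, on each bounded set, the $z_r$ are equicontinuous for small $r$. Then, for some $\ell\in\R$,
\[
z=\ell\langle x,e\rangle+o(|x|)\quad\text{in }\overline D.
\]
\end{lem}

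\begin{proof}
Extend $\eta,\xi$ as $C^1$ functions. Their gradients at $0$ are multiples of $e$. After adding $M\xi+C\eta$ to $z$, we may therefore assume $\LL z\le0$ and $z\ge0$ in $D$. As $r\downarrow0$, the number $m(r)=\inf_{D\cap B_r}z/\eta$ increases to a finite limit $m$. It suffices to show that $z-m\eta=o(|x|)$ in $\overline D$.

Let $r_k\to0$ and $\zeta_k=z-m(3r_k)\eta$. Along a subsequence, $(\zeta_k)_{r_k}$ and $(z-m\eta)_{r_k}$ converge uniformly in $B_3$ to the same function $Z$. It is a non-negative $\LL_0$-supersolution in $B_3\cap\{\langle x,e\rangle>0\}$, and we must show that it vanishes there.

If not, it is positive there. Hence $\zeta_k\ge\delta r_k$ in $B_{3r_k/4}(r_ke)$, for some $\delta>0$ and all large $k$. Consider the balls of radius $r_k$ in $D$ that are tangent to $\Sigma$ at points close to $0$. They lie in $B_{3r_k}$, and the concentric balls of radius $r_k/2$ lie in $B_{3r_k/4}(r_ke)$. Lemma \ref{barrier}(i) in these balls gives
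\[
\zeta_k\ge c\delta\dist(\cdot,\Sigma)\ge c'\eta\quad\text{in $D$ near $0$},
\]
with $c'>0$ independent of $k$. Thus $m\ge m(3r_k)+c'$, which is false for large $k$.
\end{proof}

The next lemma could be deduced from \cite{MP}. Because one function vanishes on a ball, it already follows from the inequality
\begin{equation}\label{steklov}
\int_{B_1}|\nabla\zeta|^2\ge\int_{\p B_1}\zeta^2\qquad\text{if }\zeta\in H^1(B_1),\quad\int_{\p B_1}\zeta=0.
\end{equation}
To prove \eqref{steklov}, replace $\zeta$ by its harmonic extension and expand in spherical harmonics. The difference of the two sides is the quadratic part of the functional of Weiss \cite{We}.

\begin{lem}\label{growth}
Let $p,q\ge0$ be continuous near $0$, with $pq=0$ and $\LL p,\LL q\ge-M$. Suppose that $p$ vanishes in a ball whose boundary contains $0$, and that $cr\le\sup_{B_r}p\le Cr$ for small $r$. Then $q=O(|x|)$.
\end{lem}

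\begin{proof}
Here the constants may depend on $p$ and $q$. A smooth change of variables preserves the form of the differential inequalities and the growth bounds. So we may assume that $A(0)=I$ and $p=0$ in $B_{r_0}\cap\{x_n\le0\}$, with $r_0$ small. For $z\in\{p,q\}$ put
\begin{gather*}
H_z(r)=\int_{\p B_1}z_r^2,\qquad W_z(r)=\int_{B_1}|\nabla z_r|^2-H_z(r),\\
N_z(s)=1+\sup_{s\le r\le r_0}\ \sup_{B_1}z_r.
\end{gather*}
The function $H_z$ is locally absolutely continuous, and $\frac r2H_z'=\int_{\p B_1}z_r\p_\nu z_r-H_z$. Multiply $\LL z\ge-M$ by $z$, integrate over $B_r$, and use $|A-I|\le Cr^\gamma$. For a.e.\ $r$ this gives
\[
\frac r2H_z'\ge W_z-Cr^\gamma\Big[\int_{\p B_1}z_r|\nabla z_r|+\int_{B_1}\big(|\nabla z_r|^2+z_r\big)\Big].
\]
By Caccioppoli's inequality in $B_{4s}$, the mean of the bracket over $r\in(s,2s)$ is at most $CN_z(s)^2$. Summing over dyadic intervals, we get
\begin{equation}\label{energy}
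H_z(s)+2\int_s^\rho W_z\,\frac{dr}r\le H_z(\rho)+C\rho^\gamma N_z(s)^2,\qquad 0<s\le\rho\le r_0/4.
\end{equation}

Apply \eqref{steklov} to the odd reflection of $p_r$ across $\{x_n=0\}$. It gives $W_p\ge0$. Since $N_p$ is bounded, \eqref{energy} shows that $W_p(r)/r$ is integrable at $0$.

By \eqref{spherical}, $\int_{\p B_1}p_r\ge c$. Hence $q_r-\tau p_r$ has zero mean on $\p B_1$ for some $0\le\tau\le CN_q(r)$. As $pq=0$, a second use of \eqref{steklov} gives
\[
W_q(r)\ge-\tau^2W_p(r)\ge-CN_q(r)^2W_p(r).
\]
Inserting this in \eqref{energy}, we find, for all $s\le\rho$,
\[
H_q(s)\le H_q(\rho)+C\eps(\rho)N_q(s)^2,\qquad \eps(\rho)=\rho^\gamma+\int_0^\rho W_p\,\frac{dr}r.
\]
Also $\sup_{B_1}q_r\le CH_q(2r)^{1/2}+C$, by \eqref{spherical}. Therefore
\[
N_q(s)^2\le C_\rho+C\eps(\rho)N_q(s)^2,
\]
with $C$ independent of $\rho$ and $s$. Fix $\rho$ so small that $C\eps(\rho)\le1/2$. Then $N_q$ is bounded.
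\end{proof}

\section{Comparison and non-degeneracy}\label{compar}

Call a continuous function $v$ \emph{admissible} in an open set if, in that set, $\LL v\le f_1$ in $\{v>0\}$, $\LL v\le f_2$ in $\{v<0\}$, and (b), (c) of Definition \ref{class} hold. This is a local property. By (L1), $\mathcal F$ consists exactly of the $w\in C(\overline\Omega)$ that are admissible in $\Omega$, and
\begin{equation}\label{kato}
\LL w^-\ge-M\quad(w\in\mathcal F),\qquad \LL\uu^+\ge-M\qquad\text{in }\Omega.
\end{equation}
In particular the solution $\bar w>0$ of $\LL\bar w=-M$ in $\Omega$, $\bar w=\phi^+$ on $\p\Omega$, belongs to $\cS$. So $\cS\neq\emptyset$ and $u$ is bounded.

The minimum of two admissible functions is admissible. The differential inequalities are standard. At a free boundary point $x_0$ of the minimum, there is nothing to check unless $x_0$ lies on both free boundaries. If it is regular from the left for one of the functions, the minimum inherits the ball and the bound in (b). Otherwise the minimum is $o(|x-x_0|)$, which gives (c), or (b) with $\alpha=\beta=0$.

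By Lindel\"of's theorem, countably many of the open epigraphs of the $w\in\cS$ cover their union. Taking successive minima, we obtain $w_k\in\cS$ with $w_k\downarrow u$ pointwise.

For unit vectors $e,\nu$ and $a>0$, homogeneity shows that
\begin{equation}\label{planes}
U_{a,b}(\langle x,e\rangle)\le U_{\alpha,\beta}(\langle x,\nu\rangle)+o(|x|)
\quad\Longrightarrow\quad e=\nu,\ \ a\le\alpha,\ \ b\ge\beta.
\end{equation}

\begin{lem}\label{touch}
Let $w\in\mathcal F$, $y\in\Omega$ and $w(y)=0$. If $w\ge U_{a,b}(\langle x-y,e\rangle)+o(|x-y|)$ with $a>0$, $b\geq0$ and $|e|=1$, then $a<G(b,y,e)$.
\end{lem}

\begin{proof}
We have $y\in F(w)$, and (c) cannot hold. By (b) and \eqref{planes}, $a\le\alpha<G(\beta,y,e)\le G(b,y,e)$.
\end{proof}

\begin{lem}\label{glue}
Let $v\in C(\overline B)$ be admissible in a ball $B$, with $v\ge\uu$. Suppose that for each $y\in\p B$ some member of $\cS$ is $\le v$ near $y$ in $\overline B$; this holds if $u(y)<v(y)$. Then some member of $\cS$ is $\le v$ in $\overline B$.
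\end{lem}

\begin{proof}
By compactness, a finite minimum $w\in\cS$ satisfies $w\le v$ near $\p B$. Replace $w$ by $\min\{w,v\}$ in $B$.
\end{proof}

We call $B$ a \emph{one-phase ball} if either $u>0$ in $\overline B$, or some $w\in\cS$ is non-positive in $\overline B$.

\begin{lem}\label{mean}
In every ball $B$ of radius $r$,
\begin{equation}\label{meanpm}
u^\pm\le P[u^\pm]+C_0r^2.
\end{equation}
If $B$ is a one-phase ball, then
\begin{equation}\label{meanone}
|u-P[u]|\le C_0r^2.
\end{equation}
\end{lem}

\begin{proof}
For $u^-$, apply \eqref{submean} to $w_k^-$ and let $k\to\infty$. For $u^+$, take $v=P[w_k^+]+M\xi+\eps$, with $\xi$ as in (L2). This function is positive and admissible, and $v\ge\uu$ by \eqref{kato}. Lemma \ref{glue} gives $u^+\le v$. Let $\eps\to0$ and $k\to\infty$.

In a one-phase ball, \eqref{meanpm} is one half of \eqref{meanone}. If $u>0$ in $\overline B$, the other half follows from \eqref{submean} applied to $-w_k$. In the remaining case we may assume that all $w_k\le0$ in $\overline B$. Then $B\subset\Omega^-(\uu)$, so $\LL\uu\ge-M$ in $B$. Hence Lemma \ref{glue} applies to $v=\min\{P[w_k]+M\xi+\eps,0\}$, and $u\le P[u]+C_0r^2$ in the limit.
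\end{proof}

\begin{lem}\label{nondeg}
There is $c_0>0$ with the following property. If $r\le c_0$, and $\uu\le0$ and $u<c_0r$ in $\overline B_{2r}(x_0)$, then some $w\in\cS$ is non-positive in $\overline B_r(x_0)$.
\end{lem}

\begin{proof}
Use (L3) with $\Sigma=\p B_r(x_0)$. Let $v=c_0r\eta+M\xi$ in the annulus and $v=0$ in $\overline B_r(x_0)$. Its slope on $\Sigma$ is at most $Cc_0$, which is less than $G(0,\cdot,\cdot)$ if $c_0$ is small. So $v$ is admissible, and Lemma \ref{glue} applies.
\end{proof}

\begin{cor}\label{lower}
If $x_0\in F(u)$, then $\liminf_{r\to0}r^{-1}\sup_{B_r(x_0)}u>0$.
\end{cor}

\begin{proof}
If $x_0\in F(\uu)$, use the development of $\uu\le u$. Otherwise $\uu\le0$ near $x_0$, and Lemma \ref{nondeg} forces $\sup_{\overline B_{2r}(x_0)}u\ge c_0r$ for small $r$.
\end{proof}

\section{The function $u$ is continuous}\label{cont}

We first show that where one phase is large, the other decays faster than linearly. Given $x_0$, set
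\[
m^\pm(r)=\sup_{\overline B_r(x_0)}u^\pm+12C_0r^2.
\]

\begin{lem}\label{decay}
If $u^\pm(x_0)\ge\eps\,m^\pm(R)$ with $\eps>0$, then
\[
m^\mp(r)\le C_\eps(r/R)^{3/2}m^\mp(R)\qquad\text{for }0<r\le R.
\]
\end{lem}

\begin{proof}
Only \eqref{meanpm} is used, so by symmetry we take the upper signs. In $B_r(x_0)$ let $\omega=P[\chi_{\{u<0\}}]$. Then
\[
u^-\le\omega\sup_{\overline B_r(x_0)}u^-+C_0r^2,\qquad
u^+\le(1-\omega)\sup_{\overline B_r(x_0)}u^++C_0r^2.
\]
By Harnack's inequality, either $\omega\le1/3$ or $\omega\ge c$ throughout $\overline B_{r/2}(x_0)$. Accordingly,
\[
m^-(r/2)\le\tfrac13m^-(r)\qquad\text{or}\qquad m^+(r/2)\le\theta m^+(r),
\]
where $\theta=\max\{1-c,1/3\}$. The functions $m^\pm$ are non-decreasing, and $m^+\ge\eps\,m^+(R)$. So the second alternative occurs for at most $\log\eps/\log\theta$ of the radii $r=2^{-k}R$. Since $3>2^{3/2}$, the lemma follows.
\end{proof}

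\begin{lem}\label{positive}
For each $N$ there is $C_N$ with the following property. If $u(x_0)\ge C_NR$ and $\sup_{B_r(x_0)}u^-\le Nr$ for all $r\le2R$, then $u>0$ in $\overline B_{R/2}(x_0)$.
\end{lem}

\begin{proof}
Let $w\in\cS$, and let $d\le R$ be the largest radius such that $w>0$ in $B_d(x_0)$. In this ball $w\ge P[u^+]-C_0d^2$ by \eqref{submean}, and $P[u^+](x_0)\ge u(x_0)-C_0d^2$ by \eqref{meanpm}. If $C_N$ is large, Harnack's inequality gives
\begin{equation}\label{inner}
w\ge c\,u(x_0)\quad\text{in }\overline B_{d/2}(x_0).
\end{equation}
Suppose $d<R$. Then $w(y)=0$ at some $y\in\p B_d(x_0)$. Apply Lemma \ref{barrier}(i) to $w$ and Lemma \ref{barrier}(ii) to $w^-\le u^-$. Near $y$ we get
\[
w\ge U_{a,b}(d-|x-x_0|),\qquad a=cC_N-C,\quad b=C(N+1).
\]
For $C_N$ large this contradicts Lemma \ref{touch}. Thus $d=R$ for every $w\in\cS$, and we take the infimum in \eqref{inner}.
\end{proof}

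\begin{prop}\label{equi}
The function $u$ is continuous in $\Omega$. If $0\in\Omega$ and $u=O(|x|)$, then on each bounded set the $u_r$ are equicontinuous for small $r$.
\end{prop}

\begin{proof}
We claim that for all $N,\eps>0$ there is $\delta>0$, independent of $R$ and $x_0$, such that
\[
\sup_{\overline B_R(x_0)}|u|\le NR,\quad |u(x_0)|\ge\eps R
\quad\Longrightarrow\quad |u-u(x_0)|\le\eps R\ \text{ in }B_{\delta R}(x_0).
\]
By Lemma \ref{decay}, the phase of sign opposite to $u(x_0)$ is at most $C_{N,\eps}(r/R)^{1/2}r$ in $\overline B_r(x_0)$, for $r\le R$. It follows that $B_{sR}(x_0)$ is a one-phase ball for all $s\le s_0(N,\eps)$. Indeed, if $u(x_0)>0$, use Lemma \ref{positive} with radius $2sR$. If $u(x_0)<0$, use Lemma \ref{nondeg} with radius $sR$, noting that $\uu\le-\eps R+CsR\le0$ in $\overline B_{2sR}(x_0)$ because $\uu$ is Lipschitz.

Now \eqref{meanone} and the gradient estimate for $P[u]$ give
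\[
|u(x)-u(x_0)|\le2C_0s^2R+CN|x-x_0|/s\quad\text{in }B_{sR/2}(x_0).
\]
Choosing first $s$ and then $\delta$ proves the claim.

Consider two points at distance less than $\delta R$, with $|u|\le NR$ within distance $R$ of both. Either $|u|<\eps R$ at both points, or the claim applies at one of them. In each case the two values of $u$ differ by at most $2\eps R$. With $R$ fixed this is the continuity of $u$. With $R=r$ it is the equicontinuity of the $u_r$.
\end{proof}

\begin{cor}\label{equations}
$\LL u=f_1$ in $\Omega^+(u)$ and $\LL u=f_2\chi_{\{u<0\}}$ in $\Omega^-(u)$.
\end{cor}

\begin{proof}
Let $u(x_0)\ne0$, and let $f$ be $f_1$ or $f_2$ according to its sign. In a small ball $B$ about $x_0$, solve $\LL v=f$ with $v=u$ on $\p B$. The functions $u$, $v+\eps$ for small $\eps$, and $w_k$ for large $k$ (by Dini's theorem) all have the sign of $u(x_0)$ in $\overline B$. By comparison $w_k\ge v$, so $u\ge v$.

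On the set $\{\uu>v+\eps\}\Subset B$, the function $\uu\le u$ has this sign too, so $\LL\uu\ge f$ there. By the maximum principle the set is empty. Lemma \ref{glue} now gives $u\le v+\eps$. Hence $u=v$, and the equations hold in $\{u\ne0\}$.

Let $\varphi\in C_0^\infty(\Omega^-(u))$ and $d=\dist(\cdot,\{u=0\})$. By Lemma \ref{nondeg}, all small balls near the support of $\varphi$ are one-phase balls. If $u(y)=0$ at the center of such a ball $B_r(y)$, then $P[u^-](y)\le C_0r^2$ by \eqref{meanone}. By Harnack's inequality, $u^-\le Cr^2$ in $B_{r/2}(y)$. Thus $|u|\le Cd^2$ near the support of $\varphi$, and interior estimates give $|\nabla u|\le Cd$.

Test the equation in $\{u<0\}$ with $\varphi\min\{(d/\eps-1)^+,1\}$. The term containing $\nabla d$ is at most $C|\{\eps<d<2\eps\}|$, which tends to $0$ with $\eps$. In the limit, $-\int A\nabla u\cdot\nabla\varphi=\int_{\{u<0\}}f_2\varphi$.
\end{proof}

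\section{The function $u$ has linear developments}\label{lin}

\begin{prop}\label{expansion}
Let $0\in F(u)$ be a regular point with ball $B$ and normal $\nu=e_n$. There are $\alpha,\beta\in[0,\infty)$ such that:
\begin{itemize}
\item[(i)] if $B\subset\Omega^+(u)$, then $u^+=\alpha x_n^++o(|x|)$ in $B$ and $u^-=\beta x_n^-+o(|x|)$ in $B^c$; in particular $u\ge U_{\alpha,\beta}(x_n)+o(|x|)$;
\item[(ii)] if $B\subset\Omega^-(u)$, then $u^-=\beta x_n^-+o(|x|)$ in $B$ and $u^+=\alpha x_n^++o(|x|)$ in $B^c$; in particular $u\le U_{\alpha,\beta}(x_n)+o(|x|)$.
\end{itemize}
\end{prop}

\begin{proof}
By Corollary \ref{equations} and (L1), $\LL u^\pm\ge-M$ in $\Omega$. Let $B'\subset B$ be a small ball tangent to $\p B$ at $0$. We first show that $u=O(|x|)$.

In case (ii), Lemma \ref{barrier}(ii) for $B'$ gives $u^+=O(|x|)$. By Corollary \ref{lower}, Lemma \ref{growth} applies with $p=u^+$ and $q=u^-$.

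In case (i), Lemma \ref{barrier}(ii) gives $u^-=O(|x|)$. Let $\mu(r)=\max_{\overline B_r}u^+$, and suppose that $\mu(r)/r$ is unbounded. Maximize this ratio over $[\rho,r_0]$ and let $\rho\to0$. This produces radii $r\to0$ with $\mu(r)/r\to\infty$ and $\mu(5r)\le5\mu(r)$. Choose $x_0\in\overline B_r$ with $u(x_0)=\mu(r)$. With center $x_0$, we have $m^+(4r)\le6u(x_0)$ and $m^-(4r)\le Cr$. By Lemma \ref{decay}, $\sup_{B_s(x_0)}u^-\le Ns$ for $s\le4r$, with $N$ independent of $r$. For small $r$, Lemma \ref{positive} with $R=2r$ gives $u(0)>0$, a contradiction.

In both cases, then, the $u_r$ are equicontinuous by Proposition \ref{equi}. Apply Lemma \ref{develop} on the two sides of $\Sigma=\p B'$. Inside take $z=|u|$. Outside take $z=-u^-$ in case (i) and $z=-u^+$ in case (ii). This gives the developments with $B'$ in place of $B$. They extend to $B$ by equicontinuity, since $\dist(x,B')=O(|x|^2)$ in $B$. The final inequalities follow because, outside $B$, $x_n^+=O(|x|^2)$ in case (i) and $x_n^-=O(|x|^2)$ in case (ii).
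\end{proof}

\section{The function $u$ satisfies the supersolution condition}\label{super}

In this section and the next we perturb $x_n$ by the polynomial
\[
\psi(x)=x_n^2+\frac{a_{nn}(0)}{\operatorname{tr}A(0)}\Big(\frac12-|x|^2\Big),
\]
which satisfies
\begin{equation}\label{psi}
\LL_0\psi=0,\qquad\psi(0)>0,\qquad\psi<|x_n|\ \text{ on }\p B_1.
\end{equation}

\begin{lem}\label{supersol}
If $0\in F(u)$ and $u\ge U_{\alpha,\beta}(x_n)+o(|x|)$, then $\alpha\le G(\beta,0,e_n)$.
\end{lem}

\begin{proof}
Suppose $\alpha>G(\beta,0,e_n)$. For small $\sigma>0$ set
\[
h=x_n+\sigma\psi,\qquad a=\frac\alpha{1+\sigma},\qquad b=\frac{\beta+\sigma}{1-\sigma}.
\]
By \eqref{psi}, $U_{a,b}(h)<U_{\alpha,\beta}(x_n)$ on $\p B_1$. Let $h^r$ solve $\LL_rh^r=\sqrt r$ in $B_2$, with $h^r=h$ on $\p B_2$. Then
\begin{equation}\label{perturb}
\LL_r(h^r-h)=\sqrt r-\dv\big((A(rx)-A(0))\nabla h\big),
\end{equation}
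and $\|A(r\,\cdot)-A(0)\|_{C^{0,\gamma}(B_2)}\le Cr^\gamma$. Hence $h^r\to h$ in $C^1(\overline B_1)$ as $r\to0$. Fix first $\sigma$ and then $r$ so small that $h^r(0)>0$, $Mr<\min\{a,b\}\sqrt r$, $U_{a,b}(h^r)<u_r$ on $\p B_1$, and
\begin{equation}\label{strict}
a|\nabla h^r|>G\Big(b|\nabla h^r|,\,rx,\,\frac{\nabla h^r}{|\nabla h^r|}\Big)\quad\text{in }\overline B_1.
\end{equation}

Take any $w\in\cS$. The function $\zeta=U_{a,b}^{-1}(w_r)-h^r$ is positive on $\p B_1$. Suppose that its minimum over $\overline B_1$ is attained at an interior point $y$. If $w_r(y)\ne0$, then $\LL_r\zeta<0$ near $y$, against the strong maximum principle. If $w_r(y)=0$, then $w_r\ge U_{a,b}(h^r-h^r(y))$, and \eqref{strict} contradicts Lemma \ref{touch}.

So $\zeta>0$ in $B_1$, and $w_r(0)\ge a\,h^r(0)>0$. This bound does not depend on $w$, which contradicts $u(0)=0$.
\end{proof}

\section{The function $u$ satisfies the subsolution condition}\label{sub}

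\begin{lem}\label{subsol}
If $0\in F(u)$ and $u\le U_{\alpha,\beta}(x_n)+o(|x|)$, then $\alpha\ge G(\beta,0,e_n)$.
\end{lem}

\begin{proof}
Suppose $\alpha<G(\beta,0,e_n)$. We shall find a member of $\cS$ that is non-positive near $0$, which is impossible as $0\in F(u)$.

\emph{Step 1: the minorant.} If $0\in F(\uu)$, with slopes $\alpha',\beta'$, then \eqref{planes} gives $\alpha\ge\alpha'>G(\beta',0,e_n)\ge G(\beta,0,e_n)$. This is excluded, so $\uu\le0$ and $\LL\uu\ge-M$ near $0$.

If $\beta>0$, we have moreover $\uu(0)<0$. Indeed, in a small ball $B_r$, \eqref{meanpm} at $-re_n/2$ and Harnack's inequality give $P[u^-](0)\ge c\beta r$. Since $\uu\le-u^-$ there, \eqref{submean} yields $\uu(0)\le-c\beta r+C_0r^2<0$.

\emph{Step 2: the competitor.} For small $\sigma>0$ set
\[
h=x_n-\sigma\psi,\qquad a=\frac{\alpha+\sigma}{1-\sigma},\qquad b=\frac\beta{1+\sigma}.
\]
Then $\Gamma=\{h=0\}\cap B_2$ is a smooth hypersurface and $h(0)<0$. In each of the two sets $B_2\cap\{\pm h>0\}$, solve $\LL_rh^r=-\sqrt r$ with boundary values $h$. As in \eqref{perturb}, the boundary $C^{1,\gamma}$ estimates show that, within $B_{3/2}$, $h^r\to h$ in $C^1$ up to $\Gamma$ from each side. In particular, for small $r$, $h^r$ has the same sign as $h$ in $\overline B_1$. Define
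\[
v(x)=r\,U_{a,b}\big(h^r(x/r)\big),\qquad x\in\overline B_r.
\]
For small $r$ we have $\LL v\le-M$ in $\{v\ne0\}$. The free boundary of $v$ is smooth. As $r\to0$ and then $\sigma\to0$, its normal tends to $e_n$ and the two slopes of $v$ tend to $\alpha$ and $\beta$, uniformly. So we can fix $\sigma$ such that $v$ is admissible for all small $r$.

By Step 1, $v\ge\uu$ for small $r$. Indeed, either $\beta=0$ and $v\ge0$, or $\uu(0)<0$ while $v=O(r)$.

\emph{Step 3: the values on $\p B_r$.} By \eqref{psi}, $h>x_n-\sigma|x_n|$ on $\p B_1$. If $\beta>0$, this gives $U_{a,b}(h)>U_{\alpha,\beta}(x_n)$ on $\p B_1$. Hence $v>u$ on $\p B_r$ for small $r$.

If $\beta=0$, the same strict inequality holds on the closed upper hemisphere. By continuity it holds on $\p B_1\cap\{x_n\ge-3\tau\}$ for some small $\tau>0$. So $v>u$ on $\p B_r\cap\{x_n\ge-3\tau r\}$ for small $r$. For the other points $y\in\p B_r$ we have $u\le o(r)$ in $\overline B_{2\tau r}(y)$, uniformly in $y$. Lemma \ref{nondeg} then provides $w\in\cS$ with $w\le0\le v$ near $y$.

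In both cases Lemma \ref{glue} gives a member of $\cS$ below $v$ in $B_r$. Since $h(0)<0$, it is non-positive near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equi} and Corollary \ref{equations}, $u$ is continuous and solves both equations. Proposition \ref{expansion} gives the developments in Definition \ref{weak}, with equality. Lemmas \ref{supersol} and \ref{subsol} give the inequalities between the slopes.

Let $w_0\in\cS_\phi$. Then $\uu\le u\le w_0$, so $u$ attains the data $\phi$ continuously. Also $\min\{w,w_0\}\in\cS_\phi$ for every $w\in\cS$, so the two infima agree.
\end{proof}

\section{On the boundary data}\label{boundary}

This section is not needed for Theorem \ref{main}. It explains the role of the hypothesis $\cS_\phi\ne\emptyset$.

\begin{rem}\label{examples}
Under the assumptions of \cite{DFS}, the condition $\cS\ne\emptyset$ does not imply $u=\phi$ on $\p\Omega$. Take $\LL=\Delta$ and $f_1=f_2=0$.

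(1) Let $\Omega=(0,1)$, $G=2-e^{-\beta}$ and $\uu=4x-1$. A solution with the boundary values of $\uu$ would have slope greater than $3>\sup G$ to the right of its last zero. So there is none.

(2) Requiring $G\to\infty$ does not help. Let $\Omega=\{z\in\mathbb C:0<|z|<1,\ |\arg z|<3\pi/4\}$ and $G=(1+\beta)^{1/4}$. For large $L$, $\uu=U_{L,1}(\operatorname{Re}z^{2/3}-1/10)$ is a minorant. Put $K_s=s+\{|\arg z|<2\pi/3\}$, and note that $\uu\ge cL$ on $\overline K_0\cap\{1/2\le|z|\le1\}$.

Suppose that $w\in\cS$ and $w(0)<0$. Take the least $s>0$ such that $w>0$ in $K_s\cap B_1$. Then $w(y)=0$ at some $y\in\p K_s\cap B_{1/2}$, and $w\ge cL\operatorname{Re}(z-s)^{3/4}$ in $K_s\cap B_1$ by comparison. Apply Lemma \ref{barrier} to $w$ and to $w^-\le1$, with a ball of radius $|y|/20$ in $K_s$ touching $\p K_s$ at $y$. This gives the hypothesis of Lemma \ref{touch} with $a=cL|y|^{-1/4}$ and $b=C/|y|$, a contradiction for large $L$. Hence $u(0)\ge0>\phi(0)$.
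\end{rem}

\begin{prop}\label{bdry}
If $G(\beta,x,\nu)\ge c\beta$ for some $c>0$, then $u\in C(\overline\Omega)$ and $u=\phi$ on $\p\Omega$, with no assumption on $\cS_\phi$.
\end{prop}

\begin{proof}
Given $y\in\p\Omega$, it suffices to find $w\in\cS$ with $w(y)=\phi(y)$. If $\phi(y)\ge0$, take the function $\bar w$ of Section \ref{compar}.

Let $\phi(y)=-2m<0$, so that $\bar w(y)=0$. Extend $A$ near $y$ as a H\"older continuous elliptic matrix. Since $\Omega$ is Lipschitz, for small $r$ there is a ball $\overline B_{\kappa r}(y')$ disjoint from $\overline\Omega$, with $|y'-y|=r$ and $\kappa>0$ fixed. On the spheres of center $y'$ and radii $\kappa r$, $2r$, $4r$, prescribe respectively the values
\[
-m,\qquad 0,\qquad \mu=r+\sup_{\Omega\cap B_{5r}(y)}\bar w.
\]
Solve $\LL v=-M$ in the two annuli. Estimate \eqref{annulus} holds for any fixed ratio of the radii. For small $r$ it shows that $v<0$ in the inner annulus, and that the slopes on the middle sphere satisfy $\beta\ge cm/r$ and $\alpha\le C\mu/r$. As $\mu\to0$ with $r$, the function $v$ is admissible for small $r$, and $v\ge-m\ge\uu$. Replacing $\bar w$ by $\min\{\bar w,v\}$ in $\overline\Omega\cap B_{4r}(y')$ gives $w'\in\cS$ with $w'(y)<0$.

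Choose $\rho$ so that $w'<0$ in the closure of $V=\Omega\cap B_\rho(y)$. Solve $\LL v'=-M$ in $V$ with boundary values $\uu+C|x-y|$, where $C$ is so large that these are positive on $\p B_\rho(y)$. Then $v'\ge\uu$. Replacing $w'$ by $\min\{w',v'\}$ in $\overline V$ gives the required $w$.
\end{proof}

\begin{thebibliography}{9999}

\bibitem[ACF]{ACF} Alt H. W., Caffarelli L. A., Friedman A., \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[BDS]{BDS} Beck T., De Silva D., Savin O., \emph{Two-phase problems: Perron solutions and regularity of the Neumann problem in convex cones}, arXiv:2407.19538.

\bibitem[C]{C} Caffarelli L. A., \emph{A Harnack inequality approach to the regularity of free boundaries. III. Existence theory, compactness, and dependence on $X$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 583--602.

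\bibitem[CS]{CS} Caffarelli L. A., Salsa S., \emph{A Geometric Approach to Free Boundary Problems}, Graduate Studies in Mathematics 68, Amer. Math. Soc., 2005.

\bibitem[DFS]{DFS} De Silva D., Ferrari F., Salsa S., \emph{Perron's solutions for two-phase free boundary problems with distributed sources}, Nonlinear Anal. \textbf{121} (2015), 382--402. Statement numbers refer to arXiv:1411.4637.

\bibitem[DS]{DS} De Silva D., Savin O., \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, Int. Math. Res. Not. (2019); arXiv:1702.02958.

\bibitem[GT]{GT} Gilbarg D., Trudinger N. S., \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem[MP]{MP} Matevosyan N., Petrosyan A., \emph{Almost monotonicity formulas for elliptic and parabolic operators with variable coefficients}, Comm. Pure Appl. Math. \textbf{64} (2011), 271--311.

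\bibitem[S]{S} Sabina de Lis J. C., \emph{Hopf maximum principle revisited}, Electron. J. Differential Equations \textbf{2015}, No. 115, 1--9.

\bibitem[STV]{STV} Salsa S., Tulone F., Verzini G., \emph{Existence of viscosity solutions to two-phase problems for fully nonlinear equations with distributed sources}, Math. Eng. \textbf{1} (2018), 147--173.

\bibitem[Wa]{Wa} Wang P.-Y., \emph{Existence of solutions of two-phase free boundary problems for fully nonlinear elliptic equations of second order}, J. Geom. Anal. \textbf{13} (2003), 715--738.

\bibitem[We]{We} Weiss G. S., \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. \textbf{9} (1999), 317--326.

\end{thebibliography}
\end{document}
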